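\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\tfrac12}
\newcommand{\qed}{\hfill$\Box$}

\title{Second homology of symplectomorphism groups of Gevrey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed symplectic manifold and any $s>1$, the discrete group of
symplectomorphisms of Gevrey class $s$ has second homology of uncountable
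rank. The classes are represented by cycles supported in a Darboux ball.
Hence signature and flux do not classify flat area-preserving surface
bundles up to cobordism. This answers a question of Kotschick and Morita
in every Gevrey class. The $C^\infty$ case remains open.
\end{abstract}

\section{Introduction}
Let $Symp(M)$ be the group of symplectomorphisms of a closed connected
symplectic manifold $M$, taken with the discrete topology. Its second
homology is the cobordism group of flat symplectic $M$-bundles over
oriented surfaces. Banyaga computed the first homology of the identity
component \cite{Ban78}, but much less is known in degree two. For a surface
of genus $g\geq3$, Kotschick and Morita \cite{KM07} used signature and flux
to construct a surjection
\begin{equation}\label{KM}
H_2(Symp(\Sigma_g))\longrightarrow \ZZ\oplus S^2_\QQ\RR,
\end{equation}
and they asked whether it is injective. Nariman \cite{Nar20}, building on
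\cite{McD82}, related this question to the classifying space for
area-preserving foliations. It is a symplectic counterpart of the
Haefliger--Thurston conjecture \cite{Thu74}.

Here the question is answered in the negative for maps of any Gevrey class
$s>1$. More generally, for every $M$, the cycles supported in one Darboux
ball span a subgroup of uncountable rank. These classes are not explained
by continuous central extensions of the Lie algebra, which were classified
in \cite{JV16}. The question in \cite{KM07} was posed for $C^\infty$ maps,
and that case is not settled. Our cycles are smooth, but we only exclude
bounding chains of the same Gevrey class.

The obstruction is Goldman's two-form \cite{Gol84,Wei95}, which vanishes on
a differentiable family of boundaries. For finite-dimensional groups, the
corresponding homology classes come from $K_2$ \cite{SW77}. In our case
there is no reason for the bounding chains to depend differentiably on the
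cycle, and Sard's theorem fails in infinite dimensions \cite{Kup65}. We
therefore truncate to finitely many modes and use a quantitative Sard lemma
in the spirit of Yomdin \cite{Yom83}. The reduction to a single
combinatorial type of chain uses Baire's theorem, as does the work of
Ivanov and Mikhailov on pro-$p$ groups \cite{IM18}.

\section{Cycles}
Let $m=\dim M\geq 2$. We may assume that $M$ and its symplectic form
$\omega$ are real analytic \cite{KL00}. Fix $s>1$ and put $\sigma=1/s$. A
set of maps or tensor fields on $M$ is called {\em bounded} if, in a finite
analytic atlas, their derivatives of order $r$ are at most $C^{r+1}r!^s$,
with one constant $C$ for the whole set and all $r$. The
symplectomorphisms that satisfy such an estimate form a group
$G=Symp^s(M)$. Products and inverses of bounded subsets of $G$ are bounded,
and $G$ is a countable union of bounded sets that are compact in the
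$C^\infty$ topology. All homology is that of discrete groups, with integer
coefficients.

Fix a closed ball in an analytic Darboux chart, and let $G_0\subset G$
consist of the maps supported in it. By rescaling $\omega$ we make its
radius as large as will be needed. Write $B(r)\subset\RR^m$ for the closed
ball of radius $r$, and $B=B(1)$.

For functions on $\RR^m$, or on a flat torus, set
\[
\|u\|_L=\sum_{r\geq0}\frac{L^r}{r!^s}\,\sup\|D^ru\|.
\]
Cutoff functions are chosen of Gevrey class less than $s$, so that all
their norms are finite. We have
\begin{equation}\label{gev}
\begin{gathered}
\|uv\|_L\leq\|u\|_L\|v\|_L,\qquad
\|Du\|_{L-\delta}\leq C\delta^{-s}\|u\|_L,\\
\|u\circ(\id+v)\|_L\leq\|u\|_{L+\|v\|_L},
\end{gathered}
\end{equation}
where $0<\delta<L/2$ and $C$ is locally uniform in $L$. The last inequality
follows from Fa\`a di Bruno's formula, because
$k!\,j_1!\cdots j_k!\leq(j_1+\dots+j_k)!$ when all $j_i\geq1$.

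Define the vector field $X_u$ by $du=\omega(X_u,\cdot)$. A $C^2$-small
function $u$ generates the symplectic map
\[
f_u=(\id+\half X_u)\circ(\id-\half X_u)^{-1}.
\]
For two such functions put
\begin{equation}\label{star}
(u*v)\Big(\frac{a+c}2\Big)
=u\Big(\frac{b+c}2\Big)+v\Big(\frac{a+b}2\Big)+\half\,\omega(b-a,c-b),
\end{equation}
where $b=f_v(a)$ and $c=f_u(b)$. Differentiation shows that
$f_{u*v}=f_uf_v$. The product is associative, the inverse of $u$ is $-u$,
and constants are central. It commutes with translations, and its value at
a point depends only on the factors near that point.

If $p,p_1,p_2$ are the three midpoints in (\ref{star}), in order of
appearance, then $p_1=p+\half X_v(p_2)$ and $p_2=p-\half X_u(p_1)$. Solving
these equations by iteration and using (\ref{gev}), we obtain
\begin{equation}\label{quad}
\|u*v-u-v\|_{L-\delta}\leq C\delta^{-2s}\|u\|_L\|v\|_L
\quad\hbox{if}\quad \|u\|_L+\|v\|_L\leq\delta^{s+1}/C.
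\end{equation}

Formula (\ref{star}) also gives $(tH)*u=u+t\dot u+O(t^2)$, where
\begin{equation}\label{HJ}
\dot u=H\circ(\id+\half X_u).
\end{equation}
Thus $H$ is the Hamiltonian of the variation $\dot u$. On compactly
supported functions, the one-form $\dot u\mapsto\int H$ is right invariant.
It is closed, because Poisson brackets have zero integral. Its primitive
with $\Cal(0)=0$ is the Calabi invariant. It is translation invariant and
satisfies $\Cal(u*v)=\Cal(u)+\Cal(v)$.

\begin{proposition}\label{comm}
There are $\mu\geq1$, $\varepsilon_0>0$ and a compact bounded set
$\KK_0\subset G_0$ with the following property. If $u$ is supported in
$B(7)$, $\|u\|_{1/2}\leq\varepsilon_0$ and $\Cal(u)=0$, then $f_u$ is a
product of $\mu$ commutators of elements of $\KK_0$.
\end{proposition}
This is a uniform Gevrey version of Banyaga's theorem. It is proved in
appendix \ref{appA}.

A linear function generates a translation. By cutting off small linear
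functions and composing, we can realize any given translation of a given
ball by an element of $G_0$. Let $\tau\in G_0$ agree on $B(10)$ with a
translation of length three. Then $B$, $\tau B$ and $\tau^2B$ are disjoint
subsets of $B(7)$.

Let $E$ be the Banach space of functions supported in $B$ with
$\|u\|_1<\infty$. Fix an integer $h$, and let $U$ be a small closed ball
about zero in $E^{2h}$. For ${\bf u}=(u_1,u_1',\dots,u_h,u_h')\in U$ define
\[
\varphi_i=f_{u_i},\quad \psi_i=f_{u'_i},\quad
a_i=\varphi_i\tau,\quad b_i=\psi_i\tau^2,\quad
P_i=[a_1,b_1]\cdots[a_i,b_i],
\]
where $[a,b]=aba^{-1}b^{-1}$ and $P_0=1$. We have
\[
[a_i,b_i]=\varphi_i\,(\tau\psi_i\tau^{-1})\,
(\tau^2\varphi_i^{-1}\tau^{-2})\,\psi_i^{-1}.
\]
So the $P_i$ preserve each of the three balls, and $P_h$ has a generating
function with zero Calabi invariant. If $U$ is small enough, depending on
$h$, then proposition \ref{comm} applies to $P_h^{-1}$. For each ${\bf u}$
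we choose {\em auxiliary} elements $a_i,b_i\in\KK_0$, $h<i\leq h+\mu$, such
that
\begin{equation}\label{rel}
[a_1,b_1]\cdots[a_{h+\mu},b_{h+\mu}]=1.
\end{equation}
No regularity in ${\bf u}$ is required of this choice. What matters is that
$\mu$ and $\KK_0$ do not depend on $h$.

Write the left side of (\ref{rel}) as a word $w_1w_2\cdots$ in the letters
$a_i^{\pm1},b_i^{\pm1}$. The corresponding flat bundle is represented by
the following cycle in the bar complex of $G_0$:
\begin{equation}\label{z}
z({\bf u})=\sum_k\,[w_1\cdots w_{k-1}|w_k]
-\sum_i\big([a_i|a_i^{-1}]+[b_i|b_i^{-1}]+2[1|1]\big).
\end{equation}

\section{Obstruction}
Choose an analytic metric on $M$. For a vector field $X$, let $H_X$ be the
function of symplectic mean zero whose differential is the exact part of
$\omega(X,\cdot)$ in the Hodge decomposition. Set
\[
\langle X,Y\rangle=\int_M H_XH_Y,
\]
using the symplectic volume. This form is continuous in the $C^0$ norm, and
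it is $G$-invariant on Hamiltonian vector fields.

A variation $\dot g$ of $g\in G$ defines the vector field
$\theta(g)=\dot g\circ g^{-1}$, and
$\theta(ab)=\theta(a)+\Ad_a\theta(b)$. Given two variations $\theta$ and
$\theta'$, put
\[
\Omega[a|b]=\langle\theta(a),\Ad_a\theta'(b)\rangle
-\langle\theta'(a),\Ad_a\theta(b)\rangle,
\]
and extend $\Omega$ additively to two-chains. If the variations of $a,b,c$
are Hamiltonian, invariance gives
\begin{equation}\label{closed}
\Omega[b|c]-\Omega[ab|c]+\Omega[a|bc]-\Omega[a|b]=0.
\end{equation}
Thus $\Omega$ vanishes on the boundary of a varying three-chain.

On the chain (\ref{z}) we find
\begin{equation}\label{eta}
\Omega(z)=\sum_{k<l}\big(\langle\eta_k,\eta'_l\rangle
-\langle\eta'_k,\eta_l\rangle\big),\qquad
\eta_k=\Ad_{w_1\cdots w_{k-1}}\theta(w_k).
\end{equation}
This formula holds whether or not (\ref{rel}) is satisfied.

Suppose that the first variation moves only the $u_i$, the second moves
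only the $u'_i$, and neither moves the auxiliary elements. The letters
$a_i$ and $b_j^{-1}$ then contribute
\begin{equation}\label{ee}
X_{e_i}=\Ad_{P_{i-1}}\theta(\varphi_i),\qquad
X_{e'_j}=-\Ad_{P_j}\theta'(\psi_j),
\end{equation}
for functions $e_i,e'_j$ supported in $B$. The letters $a_i^{-1}$ and $b_j$
contribute, up to sign, transports of the same functions to $\tau^2B$ and
$\tau B$, respectively. If all $e_i,e_j'$ have zero integral, terms with
disjoint supports drop out, and
\[
\Omega(z)=\sum_{i\leq j}\int e_ie'_j-\sum_{i>j}\int e_ie'_j .
\]
In particular,
\begin{equation}\label{pos}
\Omega(z)=\sum_i\int e_i^2\qquad\hbox{when } e_i'=e_i\hbox{ for all }i.
\end{equation}
So $\Omega$ is far from zero on our cycles. The main theorem says that this
prevents them from bounding, with no assumption on how a bounding chain
depends on ${\bf u}$.

\begin{theorem}\label{main}
Let $h$ be sufficiently large and $U$ sufficiently small. For every
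two-cycle $c$ of $G$ and every integer $n\neq0$, the set of ${\bf u}\in U$
such that $n\,z({\bf u})$ is homologous to $c$ in $G$ is meagre.
Consequently, the image of $H_2(G_0)$ in $H_2(Symp^s(M))$ has uncountable
rank.
\end{theorem}
Appendix \ref{appB} contains the proof of the first statement. For the
second, suppose that the image has countable rank. Then it has a countable
subgroup containing a non-zero multiple of each of its elements. Hence $U$
is a countable union of meagre sets, contrary to Baire's theorem.

\section{Surface bundles}
Let $M=\Sigma_g$. The first component of (\ref{KM}) is pulled back from the
mapping class group. The second is a cup square of a crossed homomorphism
that extends the flux \cite{KM07}. An area-preserving diffeomorphism
supported in a disc is Hamiltonian, so it has trivial mapping class and
zero flux. Both components therefore vanish on the image of $H_2(G_0)$.

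\begin{corollary}
For all $g\geq3$ and $s>1$, the kernel of the Kotschick--Morita map
\[
H_2(Symp^s(\Sigma_g))\longrightarrow\ZZ\oplus S^2_\QQ\RR
\]
has uncountable rank.
\end{corollary}

The theorem passes to every group between $G_0$ and $G$. By the universal
coefficient theorem, each such group has uncountably many linearly
independent central extensions by $\QQ$. This applies, for instance, to the
area-preserving diffeomorphisms of $S^2$ of Gevrey class $s$. In contrast,
the Lie algebra of smooth Hamiltonian vector fields on $S^2$ has no
non-trivial continuous central extension \cite{JV16}.

\appendix
\section{Proof of proposition \ref{comm}}\label{appA}
As in the work of Herman, Thurston and Banyaga \cite{Her73,Thu74,Ban78}, we
first solve a conjugacy problem on a torus and then transfer the solution
to the ball. Let $\TT=\RR^m/20\ZZ^m$, let $R$ be a Diophantine translation
of $\TT$, and write $w^R=w\circ R^{-1}$.

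\begin{lemma}\label{kam}
Let $u$ be a function on $\TT$ with $\|u\|_{1/2}$ small and $\Cal(u)=0$.
Then $u=w*(-w^R)$ for some $w$ with $\|w\|_{1/8}\leq C\|u\|_{1/2}$.
\end{lemma}
{\em Proof:} Denote the mean of $u$ by $\bar u$. By the Diophantine
condition, the equation $w-w^R=u-\bar u$ is solved by a Fourier multiplier
that is bounded from some $C^k$ to $C^0$. It commutes with derivatives, so
$\|w\|_{L-\delta}\leq C\delta^{-ks}\|u\|_L$.

Put $u_0=u$, let $w_j$ solve this equation for $u_j$, and set
\[
u_{j+1}=(-w_j)*u_j*w_j^R-\bar u_j.
\]
The linear terms cancel. With $L_j=\frac14+2^{-j-2}$ and
$\epsilon_j=\|u_j\|_{L_j}$, estimate (\ref{quad}) gives
\[
\|w_j\|_{1/4}\leq C^{j+1}\epsilon_j,\qquad
\epsilon_{j+1}\leq C^{j+1}\epsilon_j^2.
\]
If $\epsilon_0$ is small, then $\epsilon_j$ decreases doubly exponentially,
and the smallness condition in (\ref{quad}) holds at every step.

Form $W_J=w_0*\cdots*w_J$ starting from the right, and use (\ref{quad})
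with $\delta=2^{-j-4}$ when multiplying by $w_j$. This gives
$\|W_J\|_{1/8}\leq C\epsilon_0$, uniformly in $J$. Moreover,
\[
(-W_J)*u*W_J^R=u_{J+1}+\sum_{j\leq J}\bar u_j.
\]
A $C^\infty$ limit point $w$ of the $W_J$ therefore satisfies
$u=w*(-w^R)+c$, where $c$ is constant. Applying $\Cal$ gives
$c\,\mathrm{vol}(\TT)=0$. \qed

\medskip
For an open set $W\subset\TT$, consider sequences of functions that are
supported in a common compact subset of $W$ and tend to zero in some norm
$\|\cdot\|_L$. Identify sequences that eventually agree. By (\ref{quad})
they form a group $\NN(W)$ under $*$. Locality of the product shows that
$\NN(W)$ is normal in $\NN(\TT)$, and
\begin{equation}\label{frag}
\NN(W)\cap\NN(W')=\NN(W\cap W'),\qquad \NN(W)\NN(W')=\NN(W\cup W').
\end{equation}
For the second equality, write $u=(\chi u)*((-\chi u)*u)$ with a suitable
cutoff $\chi$.

Let $\mathcal A$ be the group of bounded sequences in $G_0$, again modulo
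eventual equality. If $W$ is a ball of radius less than $10$, lift it to
$\RR^m$ with its centre in $[-20,20]^m$. Then $(u_j)\mapsto(f_{u_j})$
defines a homomorphism
\[
t_W:\NN(W)\longrightarrow \mathcal A/[\mathcal A,\mathcal A].
\]
Translations between such lifts are realized in $G_0$. Hence $t_W$ is
independent of the lift, the maps $t_W$ agree on smaller balls, and they
are compatible with translations of $\TT$. Each $t_W$ is also invariant
under conjugation by $\NN(\TT)$, because a conjugating sequence can be cut
off inside $W$ without changing its effect on a given element.

These maps glue. Suppose that conjugation invariant homomorphisms are given
on $\NN(W)$ and $\NN(W')$, and that they extend the maps just defined on
balls. By (\ref{frag}) the subgroups belonging to balls generate
$\NN(W\cap W')$, so the two homomorphisms agree there. Hence
$t(u*u')=t_W(u)+t_{W'}(u')$ is a well defined, conjugation invariant
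homomorphism on $\NN(W\cup W')$. After finitely many steps we obtain a
homomorphism $t$ on $\NN(\TT)$, and $t(w^R)=t(w)$.

Let $(u_j)$ be supported in $B(7)$, with $\|u_j\|_{1/2}\to0$ and
$\Cal(u_j)=0$. By lemma \ref{kam}, $t$ vanishes on this sequence. So, for
large $j$, the map $f_{u_j}$ is a product of a fixed number of commutators
of elements of a fixed bounded set.

Now take an increasing sequence of compact bounded subsets of $G_0$, each
containing $1$, such that every bounded set lies in one of them. If the
proposition were false, we could choose $u_j$ as above such that $f_{u_j}$
is not a product of $j$ commutators of elements of the $j$th set. This is a
contradiction. \qed

\section{Proof of theorem \ref{main}}\label{appB}
We begin with the Sard lemma. It is the dependence of the constant on the
dimensions that will be important.

\begin{lemma}\label{sard}
Let $Q:\RR^d\times\RR^N\to\RR^{N'}$ be a polynomial map of degree at most
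$D\geq1$. Let $\Xi\subset[0,1]^d$ have measure $\nu>0$. Suppose that for
each $\xi\in\Xi$ there is $y$ with $|y|\leq1$ and $|Q(\xi,y)|\leq1$.

Then there are a point $(\xi,y)$ with $\xi\in[0,1]^d$, $|y|\leq3$ and
$|Q(\xi,y)|\leq3$, a subspace $V\subset\RR^d$ of codimension at most $d/8$,
and a linear map $T:V\to\RR^N$, such that
\[
|Tv|\leq A|v|,\qquad |dQ_{(\xi,y)}(v,Tv)|\leq A|v|\qquad(v\in V).
\]
Here
\[
A=\big(6(d+N+N')\big)^8\,(2D)^{8(1+N/d)}\,\nu^{-8/d}.
\]
\end{lemma}
{\em Proof:} Consider the functions $y\mapsto|y-y_0|^2+|Q(\xi,y)|^2$. By
Sard's and Fubini's theorems, we can choose $|y_0|\leq\frac12$ such that
they have only non-degenerate critical points for almost every $\xi$.

Let $\Gamma$ be the set of triples $(\xi,y,Q(\xi,y))$ such that $y$ is a
non-degenerate critical point, $\xi\in(0,1)^d$, $|y|<3$ and $|Q|<3$. It is
a $d$-manifold, locally a graph over $\xi$. For $\xi\in\Xi$ the minimum of
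our function is attained and is less than $4$. Thus the projection of
$\Gamma$ covers almost all of $\Xi$.

Project $\Gamma$ to any coordinate $d$-plane. The fibre over a regular
value consists of non-degenerate solutions of $N+d$ equations of degree at
most $2D$ in the unknowns $(\xi,y)$. By B\'ezout's theorem it has at most
$(2D)^{N+d}$ points. The volume element of $\Gamma$ is at most the sum of
the absolute Jacobians of these projections. So the area formula gives
\[
\mathrm{vol}(\Gamma)\leq(d+N+N')^d\,6^d\,(2D)^{N+d}=\nu A^{d/8}.
\]
Hence at some point the parametrization of $\Gamma$ by $\xi$ has Jacobian
at most $A^{d/8}$. All its singular values are at least one, so at most
$d/8$ of them exceed $A$. Take for $V$ the span of the remaining singular
directions, and put $T=\partial y/\partial\xi$. \qed

\medskip
We shall use the following standard facts. Let $\Psi$ be a Weinstein chart
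\cite{Wei71}, constructed from analytic data. It identifies the $C^1$-small
closed one-forms with the symplectomorphisms near the identity, and both
$\Psi$ and $\Psi^{-1}$ preserve boundedness.
\begin{enumerate}
\item[(a)] Let $\Pi_\Lambda$ project onto the eigenforms of the Hodge
Laplacian with eigenvalues at most $\Lambda^2$. It preserves closed forms
and has rank $O(\Lambda^m)$. On its image, each $C^k$ norm is at most a
power of $\Lambda$ times the $L^2$ norm.

\item[(b)] If $\beta$ ranges over a bounded set, then
$\|\beta-\Pi_\Lambda\beta\|_{C^k}\leq C_k\exp(-c\Lambda^\sigma)$, where
$c>0$ depends only on the set. This follows by optimizing $j$ in
$\|\Delta^j\beta\|_{L^2}\leq C^{j+1}(2j)!^s$.

\item[(c)] For small $\delta$, a bounded subset of $G$ can be covered by
$\exp(C|\log\delta|^{sm+1})$ sets of $C^0$-diameter $\delta$. To see this,
embed $M$ analytically in a Euclidean space, truncate the components as in
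(b) at $\Lambda=C|\log\delta|^s$, and round off the coefficients.

\item[(d)] The maps $\Psi$ and $u\mapsto f_u$, composition and inversion
are smooth with finite loss of derivatives \cite{Ham82}. That is, for given
$k$ and $D$ there is $k'$ such that their differentials of order at most
$D$ are bounded from $C^{k'}$ to $C^k$, uniformly on $C^{k'}$-bounded sets
(inside fixed small neighbourhoods of zero, for the charts).
\end{enumerate}

Below, $\lambda$ tends to infinity, and
\[
\rho=\exp(-(2s+1)\lambda^\sigma).
\]

\medskip\noindent{\em Choice of $h$.}
Fix a cutoff $\chi_0$ supported in $B(1/2)$ and equal to one on some cube.
Let $F_\lambda$ be the space of real functions $\chi_0p$ with zero
integral, where $p$ is a trigonometric polynomial that has this cube as
period cell and has frequencies of length at most $\lambda$. The dimension
of $F_\lambda$ is comparable to $\lambda^m$, and the coefficients of $p$
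are bounded by a constant times $\|\chi_0p\|_{L^2}$.

By (b) there is a constant $K_0$ such that, for every $k$,
\begin{equation}\label{trunc}
\|\beta-\Pi_{K_0\lambda}\beta\|_{C^k}=O(\rho^4)
\qquad\hbox{if }\Psi(\beta)\in\KK_0\KK_0^{-1}.
\end{equation}
Neither $K_0$ nor $\mu$ depends on $h$. We can therefore fix $h$ such that,
for all large $\lambda$,
\begin{equation}\label{count}
2\mu\,\mathrm{rank}\,\Pi_{K_0\lambda}\leq d/16,
\qquad\hbox{where } d=2h\dim F_\lambda.
\end{equation}
Take $U$ so small that, in addition to the earlier requirements, the maps
\[
\Theta_i=P_{i-1}\circ(\id+\half X_{u_i}),\qquad
\Theta'_i=P_i\circ(\id+\half X_{u'_i})
\]
are within $1/4$ of the identity in the $C^1$ norm.

\medskip\noindent{\em Baire's argument.}
Suppose that $n\,z({\bf u})-c$ is a boundary for a non-meagre set of
${\bf u}$. Write
\begin{equation}\label{bd}
n\,z({\bf u})-c=\partial\sum_{j=1}^q\pm[x_{j1}|x_{j2}|x_{j3}].
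\end{equation}
The identity means that the two-simplices occurring in it, listed with
multiplicity, cancel in pairs. There are countably many choices of $q$, of
the signs and of the pairing, and $G$ is exhausted by countably many
compact bounded sets $\KK$.

Fix these data. Let ${\bf x}\in\KK_0^{2\mu}\times\KK^{3q}$ denote the list
of the auxiliary elements and the $x_{jk}$. From now on they are all
treated as independent unknowns. Embed $M$ in a Euclidean space, and let
$\EE({\bf u},{\bf x})$ be the list of differences between corresponding
entries of paired simplices. We regard $\EE$ as taking values in a Hilbert
space, namely a Sobolev space that embeds in $C^2$.

By compactness, the set of ${\bf u}$ for which $\EE({\bf u},{\bf x})=0$ has
a solution is closed. For some choice of the data it therefore contains a
ball in $E^{2h}$, with centre ${\bf u}^0$, say. These data and ${\bf u}^0$
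are now fixed, and all further constants may depend on them.

\medskip\noindent{\em A finite-dimensional family.}
We want variations at ${\bf u}^0$ that give prescribed functions
$e_i,e_i'\in F_\lambda$ in (\ref{ee}). By (\ref{HJ}) they are
\[
\dot u_i=e_i\circ\Theta_i,\qquad \dot u'_i=-e'_i\circ\Theta'_i.
\]
These functions are supported in $B(3/4)$.

Discard their Fourier modes of length greater than $2\lambda$. Then
multiply by a fixed cutoff that is supported in $B$ and equals one on
$B(3/4)$. The phases occurring in $\dot u_i$ and $\dot u_i'$ have gradients
of length at most $5\lambda/4$. Repeated integration by parts thus shows
that the modification is $O(\lambda^{-j})$ in $C^k$, for all $j$ and $k$,
uniformly for $e_i,e_i'$ of bounded $L^2$ norm. Since
\[
\sum_r\frac{t^r}{r!^s}\leq\exp(st^\sigma),
\]
the modified functions have norms $O(\lambda^C\exp(2s\lambda^\sigma))$ in
$E$.

Identify $F_\lambda^{2h}$ with $\RR^d$ by an $L^2$-orthonormal basis. The
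modified variations define a linear map $S:\RR^d\to E^{2h}$. Put
\[
{\bf u}(\xi)={\bf u}^0+\rho\,S\xi,\qquad\xi\in[0,1]^d.
\]
For large $\lambda$, the whole cube is mapped into the ball found above. So
for every $\xi$ there is a solution ${\bf x}$.

For a unit vector $e\in F_\lambda^h$, consider the variations $(e,0)$ and
$(0,e)$ of $\xi$. The first moves only the $u_i$ and the second only the
$u'_i$. If the auxiliary elements are not varied, (\ref{pos}) gives
\begin{equation}\label{lower}
\Omega(z)=\rho^2(1+o(1)).
\end{equation}
This is uniform in $e$, in $\xi$ and in the auxiliary elements. Indeed, the
latter do not enter the non-zero terms of (\ref{eta}). The modification
above, and the displacement from ${\bf u}^0$ to ${\bf u}(\xi)$, produce
relative errors that are smaller than every power of $\lambda^{-1}$.

\medskip\noindent{\em Polynomial approximation.}
Let $0<\kappa<1$ be a constant, to be chosen below, and put
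$\delta=\rho^\kappa$. By (c), the range of ${\bf x}$ is covered by at most
$\exp(C\kappa^{sm+1}\lambda^{m+\sigma})$ compact sets of $C^0$-diameter
$\delta$, where $C$ is independent of $\kappa$. One of them contains
solutions for all $\xi$ in a compact set $\Xi$ whose measure $\nu$
satisfies
\begin{equation}\label{nu}
\log(1/\nu)\leq C\kappa^{sm+1}\lambda^{m+\sigma}.
\end{equation}

Choose a point ${\bf x}^0$ in this set, and write its other points
componentwise as ${\bf x}=\Psi(\beta){\bf x}^0$. This is possible for large
$\lambda$, since in a bounded set $C^0$-closeness implies $C^1$-closeness.
We have $\|\beta\|_{L^2}=O(\delta)$.

Truncate the auxiliary components of $\beta$ with $\Pi_{K_0\lambda}$.
Truncate the other components with $\Pi_{K\lambda}$, where $K$ is chosen so
that the analogue of (\ref{trunc}) holds for $\KK$. Let $\delta^{1/2}y$,
$y\in\RR^N$, be the coefficients of the truncation in an orthonormal basis
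of closed eigenforms. Then $N=O(\lambda^m)$. Conversely, each $y$ with
$|y|\leq4$ defines a list ${\bf x}(y)$ of symplectomorphisms. By (d), for
every $\xi\in\Xi$ there is a $y$ such that
\[
|y|\leq1,\qquad\EE({\bf u}(\xi),{\bf x}(y))=O(\rho^4).
\]

On the region $\xi\in[0,1]^d$, $|y|\leq4$, the perturbations $\rho S\xi$
and $\beta$ are $O(\delta^{1/3})$ in every $C^k$ norm. The same holds for
their derivatives with respect to $(\xi,y)$. Fix an integer
$D\geq12/\kappa$, and let $\rho^3Q$ be the Taylor polynomial of degree $D$
at the origin of $\EE({\bf u}(\xi),{\bf x}(y))$. By (d), throughout this
region,
\begin{equation}\label{taylor}
|\EE-\rho^3Q|+\|d\EE-\rho^3dQ\|=O(\delta^{D/3})=O(\rho^4).
\end{equation}
The polynomial $Q$ takes values in the span of its coefficients, which has
dimension $N'\leq(N+d+1)^D$.

For large $\lambda$ the hypotheses of lemma \ref{sard} are satisfied. The
ratio $N/d$ is bounded, and $d$ is comparable to $\lambda^m$. Hence
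(\ref{nu}) gives
\[
\log A\leq C\kappa^{sm+1}\lambda^\sigma+O(\log\lambda),
\]
where only the second term has a constant that depends on $\kappa$. Fix
$\kappa$ so small that
\[
A\leq\rho^{-1/4}
\]
for all large $\lambda$.

\medskip\noindent{\em Conclusion.}
Consider the point $(\xi,y)$ and the variations $(v,Tv)$, $v\in V$,
provided by lemma \ref{sard}. Impose two further sets of linear conditions
on $v$. First, the auxiliary elements shall not vary. By (\ref{count}),
this is at most $d/16$ conditions. Second, the variations of the $x_{jk}$
shall be Hamiltonian. This is at most $3q\,b_1(M)$ conditions.

For large $\lambda$, the remaining subspace $V'\subset\RR^d$ has
codimension less than $d/4$. Since $\dim F_\lambda^h=d/2$, there is a unit
vector $e\in F_\lambda^h$ such that both $(e,0)$ and $(0,e)$ belong to
$V'$. Evaluate $\Omega$ on these two variations.

All entries of the simplices in (\ref{bd}) are bounded in $C^2$, and their
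variations are $O(A)$ in $C^1$. By (\ref{taylor}) and lemma \ref{sard},
corresponding entries of paired simplices differ by $O(\rho^3)$ in $C^2$,
and their variations differ by $O(\rho^3A)$. So the values of $\Omega$ on
paired simplices differ by $O(\rho^3A^2)$.

Now sum over the pairs, whose number is independent of $\lambda$. The right
side of (\ref{bd}) contributes zero by (\ref{closed}), and $c$ contributes
zero because it does not vary. Thus
\[
n\,\Omega(z)=O(\rho^3A^2)=O(\rho^{5/2}).
\]
Since $\rho\to0$, this contradicts (\ref{lower}). \qed

\end{document}
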